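\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\Cc}{C_{\mathsf{c}}}
\newcommand{\Cu}{C_{\mathsf{u}}}
\newcommand{\Fd}{{\mathcal F}_{\mathsf{d}}}
\newcommand{\SAP}{\mathcal{SAP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transformability of strongly almost periodic measures]
{A Short Proof of the Transformability Criterion for Strongly Almost
Periodic Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Strungaru's theorem that a strongly almost periodic
measure on a locally compact abelian group is Fourier transformable exactly
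when its Fourier--Bohr series is weakly admissible, the series then being the
transform. Both implications come from one inequality for the mean, which is
an instance of monotone convergence. Weak almost periodicity and the Eberlein
decomposition are not used, and Bohr's uniqueness theorem is proved on the way.
\end{abstract}

\maketitle

\section{Introduction}

Two Fourier expansions can be attached to an unbounded measure $\mu$ on a
locally compact abelian group. One is the transform $\widehat\mu$ of Argabright
and Gil de Lamadrid \cite{AG}, which is a measure but need not exist. The other
is the Fourier--Bohr series $\Fd(\mu)$, which exists whenever $\mu$ is almost
periodic \cite{GA} but need not be a measure. For strongly almost periodic
$\mu$, Strungaru \cite[Thm.~7.1]{Str} proved that $\widehat\mu$ exists if and
only if $\Fd(\mu)$ satisfies a summability condition called weak admissibility,
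and that the two expansions then agree. A related criterion for almost periodic
functions on $\RR$ is due to Meyer \cite[Thm.~3.8]{Mey}; see also \cite{MRS}.
Fourier--Bohr coefficients have since been studied for semi-measures \cite{SS}
and for mild distributions \cite{FRSS}.

The proof in \cite{Str} imports three substantial results. Necessity rests on
two theorems from Moody and Strungaru \cite{MS}: the atoms of $\widehat\mu$ are
the Fourier--Bohr coefficients of $\mu$, and strong almost periodicity forces
$\widehat\mu$ to be pure point. Both are established there within the theory of
weakly almost periodic measures and their Eberlein decomposition. Sufficiency
rests on Bohr's uniqueness theorem \cite{Bohr}, in its version for groups.

We replace all three by the inequality
\begin{equation}\label{eq:key}
\bigl|M\bigl(u\,\overline{\check\sigma}\bigr)\bigr|
\le \int_{\hG}|c_\chi(u)|\,d|\sigma|(\chi)
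\end{equation}
of Lemma~\ref{lem:key}. Here $M$ is the mean, $u$ is almost periodic with
Fourier--Bohr coefficients $c_\chi(u)$, and $\sigma$ is a finite measure whose
transform $\check\sigma$ is almost periodic. Taking for $u$ a character gives
necessity. Taking $u=\check\sigma$ to be an autocorrelation gives Bohr's
uniqueness theorem, and with it sufficiency. There is no step in which the
continuous part of $\widehat\mu$ is examined: sufficiency exhibits a pure point
transform, and a measure has at most one transform. The result is
Theorem~\ref{thm:main}, for an arbitrary locally compact abelian group. Apart
from the definition of the mean, the proof quotes only three textbook facts,
listed in Section~\ref{sec:def}. None of them concerns almost periodicity.

Several ideas are borrowed. Smoothing by $f*\widetilde f$ to obtain finite
measures is standard \cite{AG,MS}. The last step of sufficiency, in which two
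almost periodic functions are compared and evaluated at $0$, is the one in
\cite{Str}. Reaching Bohr's theorem through the spectral measure of the
autocorrelation goes back to Wiener \cite{Wie}. Sup norms of averages twisted
by a character are familiar from uniform Wiener--Wintner theorems
\cite{Rob,Len}. The inequality \eqref{eq:key} could itself be deduced from the
classical theory. Our contribution is to prove it first, directly, and to
derive the whole theorem from it.

\section{Definitions and notations}\label{sec:def}

Let $G$ be a locally compact abelian group with dual group $\hG$ and Haar
measure $dx$. No countability assumption is made. Measures are complex Radon
measures, not necessarily finite. We write $\Cc(G)$ for the continuous
functions of compact support and $\Cu(G)$ for the bounded uniformly continuous
functions. For a function $f$ on $G$ put
\[
T_tf(x)=f(x-t),\qquad f^\dagger(x)=f(-x),\qquad
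\widetilde f(x)=\overline{f(-x)} .
\]
For $f\in\Cc(G)$ and a finite measure $\sigma$ on $\hG$ put
\[
\widehat f(\chi)=\int_G f\,\overline\chi\,dx,\qquad
\check f(\chi)=\int_G f\,\chi\,dx,\qquad
\check\sigma(x)=\int_{\hG}\chi(x)\,d\sigma(\chi).
\]
The open sets $\{|\check f|>1\}$, $f\in\Cc(G)$, cover $\hG$, since
$\check f(\chi)=\int g\,dx$ for $f=\overline\chi g$.

\begin{definition}\label{def:FT}
A measure $\mu$ on $G$ is \textbf{Fourier transformable} if there is a measure
$\nu$ on $\hG$ such that, for every $f\in\Cc(G)$,
\[
\check f\in L^2(|\nu|)\qquad\text{and}\qquad
\langle\mu,f*\widetilde f\rangle=\int_{\hG}|\check f|^2\,d\nu .
\]
We call $\nu$ a \textbf{Fourier transform} of $\mu$ and write
$\widehat\mu=\nu$.
\end{definition}

These are the three facts that we quote.
\begin{itemize}
\item[(F1)] \emph{Monotone convergence} \cite[Prop.~7.12]{Fol}. Let $\lambda$
be a finite positive measure. Let $(p_i)$ be a uniformly bounded family of
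non-negative continuous functions, any two of which dominate a common member of
the family. Then $\inf_i\int p_i\,d\lambda=\int\inf_i p_i\,d\lambda$.
\item[(F2)] \emph{Bochner's theorem} \cite[1.4.3]{Rud}. Every continuous
positive definite function on $G$ is $\check\sigma$ for some finite positive
measure $\sigma$ on $\hG$.
\item[(F3)] A finite measure $\sigma$ on $\hG$ is determined by $\check\sigma$
\cite[1.3.6]{Rud}.
\end{itemize}

\subsection{Almost Periodic Functions}

A function $u\in\Cu(G)$ is \textbf{Bohr almost periodic} if its translates form
a totally bounded set for $\|\cdot\|_\infty$. These functions form a closed
subalgebra $SAP(G)$ of $\Cu(G)$, which contains the characters and is stable
under translation and conjugation.

An \textbf{average} is an operator $A=\sum_{j=1}^n a_jT_{t_j}$ with $a_j\ge0$
and $\sum_j a_j=1$. Averages are commuting contractions for $\|\cdot\|_\infty$,
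and a product of averages is an average. Following von Neumann \cite{vN} (see
\cite[\S18]{HR}), the \textbf{mean} $M(u)$ of $u\in SAP(G)$ is the unique
constant in the uniform closure of the set of all $Au$. The functional $M$ is
linear, positive and translation invariant, with $M(1)=1$. It agrees with the
limit of the integral means along any F\o lner sequence, because that limit is
the same for $u$ and $Au$. Since $|M(u)|=|M(Au)|\le\|Au\|_\infty$, the
definition gives
\begin{equation}\label{eq:mean}
|M(u)|=\inf_A\|Au\|_\infty .
\end{equation}

We also need that the mean is strictly positive:
\begin{equation}\label{eq:pos}
g\in SAP(G),\quad g\ge0,\quad M(g)=0\qquad\Longrightarrow\qquad g=0 .
\end{equation}
Indeed, let $T_{t_1}g,\dots,T_{t_n}g$ be an $\varepsilon$-net for the translates
of $g$. Then $g(y)=T_{x-y}g(x)\le\varepsilon+\sum_jT_{t_j}g(x)$ for all $x,y$,
and the mean in $x$ gives $g(y)\le\varepsilon$.

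The \textbf{Fourier--Bohr coefficients} of $u\in SAP(G)$ are
$c_\chi(u)=M(\overline\chi u)$. By translation invariance, a character $\psi$
has $c_\chi(\psi)=0$ for $\chi\ne\psi$, while $c_\psi(\psi)=1$.

\subsection{Almost Periodic Measures}

A measure $\mu$ is \textbf{translation bounded} if $\mu*g\in\Cu(G)$ for all
$g\in\Cc(G)$. It is \textbf{strongly almost periodic}, written $\mu\in\SAP(G)$,
if moreover all these functions lie in $SAP(G)$. In that case, for each
$\chi\in\hG$, the functional
\[
g\longmapsto M\bigl((\overline\chi\mu)*g\bigr)=c_\chi\bigl(\mu*(\chi g)\bigr)
\]
is a translation invariant measure on $G$, hence a multiple of $dx$. The factor
is, by definition, the Fourier--Bohr coefficient
$c_\chi(\mu)=M(\overline\chi\mu)$. In other words,
\begin{equation}\label{eq:coef}
c_\chi(\mu*g)=c_\chi(\mu)\,\widehat g(\chi)\qquad(g\in\Cc(G)).
\end{equation}

\begin{definition}\label{def:wa}
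The \textbf{Fourier--Bohr series} of $\mu\in\SAP(G)$ is the formal sum
$\Fd(\mu)=\sum_{\chi\in\hG}c_\chi(\mu)\delta_\chi$. It is \textbf{weakly
admissible} if
\[
\sum_{\chi\in\hG}|c_\chi(\mu)|\,|\check f(\chi)|^2<\infty
\qquad\text{for every }f\in\Cc(G).
\]
\end{definition}

In \cite{Str} this is phrased as absolute summability against $\widehat{f*g}$
for all $f,g\in\Cc(G)$. The two forms are equivalent, as
$2|\widehat f\,\widehat g|\le|\widehat f|^2+|\widehat g|^2$.

\section{An Inequality for the Mean}

This section proves \eqref{eq:key} and deduces Bohr's uniqueness theorem. For
an average $A=\sum_ja_jT_{t_j}$ and $\chi\in\hG$, let
$A_\chi=\sum_ja_j\chi(t_j)T_{t_j}$. Then
$A(\overline\chi u)=\overline\chi\,A_\chi u$, so \eqref{eq:mean} gives
\begin{equation}\label{eq:inf}
|c_\chi(u)|=\inf_A\|A_\chi u\|_\infty\qquad(u\in SAP(G)).
\end{equation}

\begin{lemma}\label{lem:key}
Let $u\in SAP(G)$, and let $\sigma$ be a finite measure on $\hG$ with
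$\check\sigma\in SAP(G)$. Then
\[
\bigl|M\bigl(u\,\overline{\check\sigma}\bigr)\bigr|
\le \int_{\hG}|c_\chi(u)|\,d|\sigma|(\chi).
\]
\end{lemma}

\begin{proof}
Put $p_A(\chi)=\|A(\overline\chi u)\|_\infty=\|A_\chi u\|_\infty$. This is at
most $\|u\|_\infty$, and it is continuous in $\chi$ because $A_\chi$ is a finite
sum. Averages are commuting contractions, so $p_{AB}\le\min(p_A,p_B)$. Moreover,
\[
A\bigl(u\,\overline{\check\sigma}\bigr)(x)
=\int_{\hG}A(\overline\chi u)(x)\,d\overline\sigma(\chi)\qquad(x\in G).
\]
Hence \eqref{eq:mean}, (F1) and \eqref{eq:inf} give
\[
\bigl|M\bigl(u\,\overline{\check\sigma}\bigr)\bigr|
\le\inf_A\int p_A\,d|\sigma|
=\int\inf_Ap_A\,d|\sigma|
=\int|c_\chi(u)|\,d|\sigma|(\chi).\qedhere
\]
\end{proof}

\begin{corollary}[Bohr's uniqueness theorem]\label{cor:bohr}
If $u\in SAP(G)$ and $c_\chi(u)=0$ for all $\chi\in\hG$, then $u=0$.
\end{corollary}

\begin{proof}
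The autocorrelation $w(t)=M(\overline u\,T_{-t}u)$ is positive definite, since
\[
\sum_{j,k}z_j\overline{z_k}\,w(t_j-t_k)
=M\Bigl(\Bigl|\sum_jz_jT_{-t_j}u\Bigr|^2\Bigr)\ge0 .
\]
For a finite linear combination $L$ of translations we have
$Lw(t)=M(\overline u\,T_{-t}Lu)$, so
\[
\|Lw\|_\infty\le\|u\|_\infty\|Lu\|_\infty .
\]
With $L=T_s-T_{s'}$ this shows that $w\in SAP(G)$. With $L=A_\chi$ and
\eqref{eq:inf} it shows that $c_\chi(w)=0$ for all $\chi$. By (F2) we can write
$w=\check\sigma$, and Lemma~\ref{lem:key}, applied to $w$ and $\sigma$, gives
$M(|w|^2)=0$. By \eqref{eq:pos}, $w=0$. In particular $M(|u|^2)=w(0)=0$, and so
$u=0$ by \eqref{eq:pos}.
\end{proof}

\section{The Transformability Criterion}

We now prove the main result and record one consequence.

\begin{theorem}[{\cite[Thm.~7.1]{Str}}]\label{thm:main}
A measure $\mu\in\SAP(G)$ is Fourier transformable if and only if $\Fd(\mu)$ is
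weakly admissible. When this holds, $\widehat\mu=\Fd(\mu)$.
\end{theorem}

\begin{proof}
For $f\in\Cc(G)$ let $u_f=\mu*(f*\widetilde f)^\dagger\in SAP(G)$. By the
definition of convolution and by \eqref{eq:coef},
\begin{equation}\label{eq:uf}
u_f(t)=\langle\mu,(T_tf)*\widetilde f\rangle,\qquad
c_\chi(u_f)=c_\chi(\mu)\,|\check f(\chi)|^2 .
\end{equation}

$\Rightarrow$: Let $\nu$ be a Fourier transform of $\mu$. Polarising
Definition~\ref{def:FT} gives
$\langle\mu,g*\widetilde f\rangle=\int\check g\,\overline{\check f}\,d\nu$ for
$f,g\in\Cc(G)$. For $g=T_tf$ we have $\check g(\chi)=\chi(t)\check f(\chi)$, so
\begin{equation}\label{eq:sigma}
u_f=\check\sigma_f,\qquad\text{where }\sigma_f=|\check f|^2\nu
\text{ is a finite measure.}
\end{equation}
Lemma~\ref{lem:key}, with $u$ equal to a character $\chi$, gives
$|c_\chi(u_f)|\le|\sigma_f|(\{\chi\})$. Summing over $\chi$,
\[
\sum_{\chi}|c_\chi(\mu)|\,|\check f(\chi)|^2\le|\sigma_f|(\hG)<\infty .
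\]

$\Leftarrow$: A compact subset of $\hG$ is covered by finitely many sets
$\{|\check f|>1\}$, so the $c_\chi(\mu)$ are absolutely summable over it. Thus
$\Fd(\mu)$ is a measure, and weak admissibility says that each $\check f$ lies
in $L^2(|\Fd(\mu)|)$. The series
$\sum_\chi c_\chi(\mu)|\check f(\chi)|^2\chi$ converges uniformly to a function
in $SAP(G)$. By \eqref{eq:uf} this function has the same coefficients as $u_f$,
so it equals $u_f$ by Corollary~\ref{cor:bohr}. At $t=0$ we obtain
\[
\langle\mu,f*\widetilde f\rangle=\sum_\chi c_\chi(\mu)\,|\check f(\chi)|^2 .
\]
Hence $\Fd(\mu)$ is a Fourier transform of $\mu$.

It is the only one. For any Fourier transform $\nu$, \eqref{eq:sigma} and (F3)
determine $|\check f|^2\nu$ for every $f$, and the open sets
$\{|\check f|>1\}$ cover $\hG$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:bohr} is the special case $\mu=u\,dx$, $\Fd(\mu)=0$ of
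Theorem~\ref{thm:main}, so every proof of the theorem yields it. A reader who
takes it as known, as \cite{Str} does, needs only Lemma~\ref{lem:key} with $u$
a character, and can dispense with (F2) and \eqref{eq:pos}.
\end{remark}

The characterisation of pure point transforms in \cite{MS}, which is an input
to the proof in \cite{Str}, is now a consequence.

\begin{corollary}
Let $\mu$ be translation bounded and Fourier transformable. Then $\widehat\mu$
is pure point if and only if $\mu\in\SAP(G)$.
\end{corollary}

\begin{proof}
$\Leftarrow$: This is contained in Theorem~\ref{thm:main}.

$\Rightarrow$: The derivation of \eqref{eq:sigma} did not use almost
periodicity. Each $u_f$ is therefore an absolutely convergent series of
characters, and lies in $SAP(G)$. By polarisation, $\mu*g*h\in SAP(G)$ for all
$g,h\in\Cc(G)$. Since $\mu*g\in\Cu(G)$, it is the uniform limit of $\mu*g*h$ as
$h$ runs through an approximate identity. Hence $\mu*g\in SAP(G)$.
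\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} L.~N.~Argabright and J.~Gil de Lamadrid, \emph{Fourier analysis of
unbounded measures on locally compact abelian groups}, Mem. Amer. Math. Soc.
\textbf{145} (1974).

\bibitem{Bohr} H.~Bohr, \emph{Zur Theorie der fastperiodischen Funktionen I},
Acta Math. \textbf{45} (1925), 29--127.

\bibitem{FRSS} H.~G.~Feichtinger, C.~Richard, C.~Schumacher and N.~Strungaru,
\emph{Twice Fourier transformable measures and diffraction theory},
arXiv:2411.14987.

\bibitem{Fol} G.~B.~Folland, \emph{Real Analysis}, 2nd ed., Wiley, New York,
1999.

\bibitem{GA} J.~Gil de Lamadrid and L.~N.~Argabright, \emph{Almost periodic
measures}, Mem. Amer. Math. Soc. \textbf{85} (1990), no.~428.

\bibitem{HR} E.~Hewitt and K.~A.~Ross, \emph{Abstract Harmonic Analysis I},
Springer, Berlin, 1963.

\bibitem{Len} D.~Lenz, \emph{Continuity of eigenfunctions of uniquely ergodic
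dynamical systems and intensity of Bragg peaks}, Comm. Math. Phys.
\textbf{287} (2009), 225--258.

\bibitem{MRS} J.~Maz\'a\v{c}, C.~Richard and N.~Strungaru, \emph{On almost
periodicity in crystalline measures}, arXiv:2605.23884.

\bibitem{Mey} Y.~Meyer, \emph{Global and local estimates on trigonometric
sums}, Trans. R. Norw. Soc. Sci. Lett. (2018), no.~2, 1--25.

\bibitem{MS} R.~V.~Moody and N.~Strungaru, \emph{Almost periodic measures and
their Fourier transforms}, Chapter~4 of Aperiodic Order, Vol.~2 (M.~Baake and
U.~Grimm, eds.), Cambridge Univ. Press, 2017.

\bibitem{vN} J.~von Neumann, \emph{Almost periodic functions in a group I},
Trans. Amer. Math. Soc. \textbf{36} (1934), 445--492.

\bibitem{Rob} E.~A.~Robinson, Jr., \emph{On uniform convergence in the
Wiener--Wintner theorem}, J. London Math. Soc. \textbf{49} (1994), 493--501.

\bibitem{Rud} W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience,
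New York, 1962.

\bibitem{SS} T.~Spindeler and N.~Strungaru, \emph{Semi-measures and their
Fourier transform}, arXiv:2111.03304.

\bibitem{Str} N.~Strungaru, \emph{On the Fourier transformability of strongly
almost periodic measures}, Canad. J. Math. \textbf{72} (2020), 900--927;
arXiv:1704.04778. Numbering refers to the arXiv version.

\bibitem{Wie} N.~Wiener, \emph{Generalized harmonic analysis}, Acta Math.
\textbf{55} (1930), 117--258.

\end{thebibliography}

\end{document}
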